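\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\uu}{\bm{u}}
\DeclareMathOperator{\ev}{ev}

\title[A short proof of the strong factorization property]{A short proof of the strong factorization property of interpolation Macdonald polynomials}
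\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dołęga proved that the cumulant of $r$ interpolation Macdonald polynomials vanishes to order at least $r-1$ at $q=1$. We give a short proof of this theorem. The difference equation of these polynomials, written for their logarithm, is a recursion with no singularity at $q=1$. It shows that the coefficient of $(q-1)^k$ in the logarithm is a polynomial of degree at most $k+1$ in the parts of the indexing partition. The theorem follows because finite differences of high order annihilate such a polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Macdonald polynomials}

The Macdonald polynomials $J_\la$ depend on two parameters $q,t$ and have the Schur, Hall--Littlewood and Jack polynomials among their degenerations. Their products are complicated in general, but at $q=1$ one has simply $J_\la J_\mu=J_{\la\oplus\mu}$, where $\la\oplus\mu=(\la_1+\mu_1,\la_2+\mu_2,\dots)$. The \emph{strong factorization property} describes how this identity fails when $q$ is close to $1$. Dołęga and Féray \cite{DF17} conjectured it, after proving its analogue for Jack polynomials in their work on the $b$-conjecture. Dołęga \cite{Dol17} proved it, and did so for the more general interpolation Macdonald polynomials. The purpose of this note is to give a simpler proof of his theorem.

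We fix an arbitrary number $N\geq1$ of variables $\xx=(x_1,\dots,x_N)$ and treat $q,t$ as indeterminates. Partitions have at most $N$ parts and are regarded as vectors in $\Z^N$. We set
\[
h(\la):=\prod_{\square\in\la}\left(1-q^{a(\square)}t^{\ell(\square)+1}\right),
\qquad
\widetilde\mu:=\left(q^{\mu_1}t^{N-1},q^{\mu_2}t^{N-2},\dots,q^{\mu_N}\right),
\]
where $a$ and $\ell$ are the arm and leg lengths. Our proof takes from the literature only the two facts by which the polynomials are usually introduced.
\begin{enumerate}
\item[(F1)] \cite[Chapter VI, Sections 4 and 8]{Mac95} The polynomial $J_\la$ is $h(\la)m_\la$ plus a $\QQ(q,t)$-linear combination of the monomial symmetric polynomials $m_\nu$ with $|\nu|=|\la|$ and $\nu<\la$ in the dominance order.
\item[(F2)] \cite{Kno97a,Sah96} Let $V_\la$ be the space of symmetric polynomials over $\QQ(q,t)$ of degree at most $|\la|$ that vanish at $\widetilde\mu$ for every partition $\mu\neq\la$ with $|\mu|\leq|\la|$. Then $V_\la$ is one-dimensional, and it is spanned by a polynomial $\J_\la$ whose top-degree part is $J_\la$.
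\end{enumerate}
The polynomial $\J_\la$ is the \emph{interpolation Macdonald polynomial}.

\subsection{Strong factorization property}

Given partitions $\la^1,\dots,\la^r$ and a subset $I$ of $[r]:=\{1,\dots,r\}$, put $\la^I:=\bigoplus_{i\in I}\la^i$. Let $\PPP(I)$ be the set of set partitions of $I$. The \emph{cumulant} is
\[
\ka^{\J}(\la^1,\dots,\la^r):=\sum_{\pi\in\PPP([r])}(-1)^{\#\pi-1}(\#\pi-1)!\prod_{B\in\pi}\J_{\la^B},
\]
and $\ka^J$ is defined in the same way from $J$. For instance, $\ka^{\J}(\la,\mu)=\J_{\la\oplus\mu}-\J_\la\J_\mu$. For a rational function $f$ of $q,t,\xx$, the notation $f=O((q-1)^m)$ means that $f/(q-1)^m$ has no pole at $q=1$.

\begin{theorem}[Dołęga \cite{Dol17}]
\label{thm:main}
For all $r\geq1$ and all partitions $\la^1,\dots,\la^r$, we have the small cumulant property
\begin{equation}
\label{eq:SC}
\ka^{\J}(\la^1,\dots,\la^r)=O\left((q-1)^{r-1}\right)
\end{equation}
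and the strong factorization property
\begin{equation}
\label{eq:SF}
\prod_{I\subseteq[r]}\left(\J_{\la^I}\right)^{(-1)^{|I|}}=1+O\left((q-1)^{r-1}\right).
\end{equation}
Both estimates also hold with $J$ in place of $\J$.
\end{theorem}

As $N$ is arbitrary, the estimates for $J$ hold for symmetric functions too. We recall the application made in \cite{Dol17}. The \emph{multivariate $q,t$-Kostka numbers} are the coefficients of $(q-1)^{1-r}\ka^J(\la^1,\dots,\la^r)$ in the basis $s_\mu[\bm{X}(1-t)]$. This basis does not involve $q$, so by Theorem~\ref{thm:main} they have no pole at $q=1$. Their products with $(q-1)^{r-1}$ lie in $\Z[q,t]$, because the ordinary $q,t$-Kostka numbers do \cite{Kno97b,Sah96} and the Littlewood--Richardson coefficients are integers. This gives:

\begin{corollary}[Dołęga \cite{Dol17}]
The multivariate $q,t$-Kostka numbers belong to $\Z[q,t]$.
\end{corollary}

\subsection{The logarithm of an interpolation Macdonald polynomial}

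We deduce Theorem~\ref{thm:main} from a statement about a single polynomial $\J_\la$, in which neither $r$ nor set partitions appear. Put
\[
\eps:=q-1,\qquad y_i:=\frac{x_{i+1}}{x_i}\quad(1\leq i<N),\qquad y_N:=\frac1{x_N},
\]
and
\[
R:=\QQ(t)[[\yy,\eps]],\qquad M_\la:=\prod_{i=1}^N\left((1-t^i)x_i\right)^{\la_i}.
\]

\begin{theorem}
\label{thm:log}
There are polynomials $L_0,L_1,\dots$ in $N$ variables, with coefficients in $\QQ(t)[[\yy]]$ and with $\deg L_k\leq k+1$, such that for every partition $\la$ the quotient $\J_\la/M_\la$ is an element of $R$ with constant term $1$, and
\[
\log\frac{\J_\la}{M_\la}=\sum_{k\geq0}L_k(\la)\,\eps^k.
\]
\end{theorem}

The logarithm of the product in \eqref{eq:SF} is a finite difference of order $r$ in $\la$, so Theorem~\ref{thm:log} explains the exponent $r-1$ at once.

\subsection{Related work}

The proof in \cite{Dol17} is the closest to ours, since it starts from the same difference equation. There the difference operator is expanded into differential operators and applied to the cumulant. The failure of the Leibniz rule is controlled by identities in the set partition lattice, and the argument ends with a double induction, on $r$ and on the order of vanishing. The hook polynomials need a separate cumulant estimate, and Sahi's integrality theorem supplies the case $r=1$. Here all of this is replaced by one recursion (Section~\ref{sec:operator}) and by summing a polynomial over an interval (Section~\ref{subsec:hook}).

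A second proof, also by Dołęga \cite{Dol19}, concerns the homogeneous polynomials only. It is based on the formula of Haglund, Haiman and Loehr \cite{HHL05}, and it also gives monomial positivity in the modified normalization. Our method says nothing about positivity; see \cite{HT26} for recent progress on that question. Ben Dali and Williams \cite{BDW25} study the factorization of interpolation Macdonald polynomials at $q=1$ itself, alongside a combinatorial formula for them.

The tools we use are known. Writing a solution of a $q$-difference equation as $\exp(W/\eps)$ is the WKB ansatz; see for example \cite{GG04}. Logarithms with a simple pole at $q=1$ are also familiar from the admissible series of Kontsevich and Soibelman \cite{KS11}. Expansions of Macdonald eigenfunctions in the ratios $x_{i+1}/x_i$, computed recursively as functions of the $q^{\la_i}$, are standard; see Noumi and Shiraishi \cite[Section 2]{NS12}. The passage from \eqref{eq:SF} to \eqref{eq:SC} is due to Féray \cite[Lemma 2.2]{Fer13}, and we include its proof. The link between estimates like \eqref{eq:SF} and degree bounds for a logarithm is used in the opposite direction, for a different problem, in \cite{DZ26}. What we add is the observation that the degree bound for $\log\J_\la$ can be read directly from the difference equation.

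\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and recalls the difference equation. Section~\ref{sec:proof} derives Theorems~\ref{thm:log} and~\ref{thm:main} from three intermediate results. Two of them, on cumulants and on the hook polynomial, are proved in Section~\ref{sec:cumulants}. The third, which carries the main idea, is proved in Section~\ref{sec:operator}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Power series}
\label{subsec:series}

Rational functions of $q$ are identified with their Laurent expansions in $\eps$. Since $\QQ(t,\xx)=\QQ(t,\yy)$ embeds in the fraction field of $\QQ(t)[[\yy]]$, a rational function that lies in $\eps^mR$ is $O((q-1)^m)$.

\begin{definition}
A function $f$ of a partition $\la$ is \emph{tame} if
\[
f(\la)=\sum_{k\geq0}f_k(\la)\,\eps^k,
\]
where each $f_k$ is a polynomial over $\QQ(t)$ of degree at most $k$ in $\la_1,\dots,\la_N$. In particular $f_0$ is a constant.
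\end{definition}

Equivalently, $f$ is a power series over $\QQ(t)$ in $\eps,\eps\la_1,\dots,\eps\la_N$. Hence tame functions form an algebra over $\QQ(t)[[\eps]]$. Moreover, $1/f$ is tame if $f_0\neq0$, and $\log f$ is tame if $f_0=1$. The basic examples are
\[
q^{\pm\la_i}=\sum_{k\geq0}\binom{\pm\la_i}{k}\eps^k.
\]

\subsection{Interpolation Macdonald polynomials as eigenfunctions}

Let $T_i$ be the substitution $x_i\mapsto x_i/q$, and put
\[
A_i:=\left(1-\frac1{x_i}\right)\prod_{j\neq i}\frac{x_i-tx_j}{x_i-x_j},\qquad
D:=\sum_{i=1}^NA_i\,(T_i-1).
\]
Up to the factor $t^{N-1}$, this is the operator of \cite{Dol17} with $q$ and $t$ inverted. Both $1/x_i$ and $x_j/x_i$ for $j>i$ are nonconstant monomials in $\yy$. Therefore
\begin{equation}
\label{eq:A}
A_i\in\Z[t][[\yy]],\quad\text{with constant term }t^{i-1}.
\end{equation}
For $\nu\in\Z^N$ put $\ev(\nu):=\sum_it^{i-1}(q^{-\nu_i}-1)$.

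The next proposition is known \cite{Kno97a,Sah96}. Since conventions vary, we check it in ours.

\begin{proposition}
\label{prop:eigen}
We have $D\J_\la=\ev(\la)\J_\la$. Moreover, $\J_\la=h(\la)\,\xx^\la F_\la$, where $F_\la\in\QQ(q,t)[\yy]$ has constant term $1$.
\end{proposition}

\begin{proof}
Since $x_i$ divides $(T_i-1)\J_\la$, the product of $D\J_\la$ and the Vandermonde determinant is an antisymmetric polynomial. So $D\J_\la$ is a symmetric polynomial, of degree at most $|\la|$. Let $\mu\neq\la$ be a partition with $|\mu|\leq|\la|$, and put $\mu_{N+1}=0$. If $\mu_i=\mu_{i+1}$, then $A_i(\widetilde\mu)=0$. Otherwise $T_i$ moves $\widetilde\mu$ to the point attached to a partition of size $|\mu|-1$, so $(T_i-1)\J_\la$ vanishes at $\widetilde\mu$. Thus $D\J_\la\in V_\la$, and (F2) gives $D\J_\la=c\,\J_\la$ for a scalar $c$.

Write $\nu\leq\rho$ if $\xx^{\nu-\rho}$ is a monomial in $\yy$, that is, if $\nu_1+\dots+\nu_k\leq\rho_1+\dots+\rho_k$ for all $k$. By \eqref{eq:A}, the series $D\xx^\nu$ is $\ev(\nu)\xx^\nu$ plus lower terms. Hence $c=\ev(\nu)$ for every maximal exponent $\nu$ occurring in $\J_\la$. As $\ev$ is injective, there is only one maximal exponent. By (F1) and (F2), the exponent $\la$ is maximal and has coefficient $h(\la)$. Both assertions follow.
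\end{proof}

\section{Proof of the strong factorization property}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
By Proposition~\ref{prop:eigen},
\[
\frac{\J_\la}{M_\la}=G_\la F_\la,\qquad\text{where }G_\la:=\frac{h(\la)}{\prod_i(1-t^i)^{\la_i}}.
\]
Lemma~\ref{lem:hook} and Proposition~\ref{prop:WKB} below show that $G_\la$ and $F_\la$ lie in $R$, have constant term $1$, and have logarithms of the required form. We add these two logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $u_I:=\J_{\la^I}/M_{\la^I}$. These are units of $R$, and $u_\emptyset=1$. For a nonempty set $H\subseteq[r]$, define $w_H\in R$ by
\begin{equation}
\label{eq:w}
1+w_H:=\prod_{I\subseteq H}u_I^{(-1)^{|H\setminus I|}}.
\end{equation}
By Theorem~\ref{thm:log},
\[
\log(1+w_H)=\sum_{k\geq0}\eps^k\sum_{I\subseteq H}(-1)^{|H\setminus I|}L_k(\la^I).
\]
The inner sum is the value at $0$ of $\left(\prod_{i\in H}\Delta_{\la^i}\right)L_k$, where $(\Delta_vL)(z):=L(z+v)-L(z)$. Each $\Delta_v$ lowers the degree, so this sum vanishes when $k+1<|H|$. Exponentiating, we obtain
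\begin{equation}
\label{eq:small}
w_H\in\eps^{|H|-1}R.
\end{equation}

The factors $M_\la$ do not depend on $q$ and satisfy $M_{\la\oplus\mu}=M_\la M_\mu$. For $r\geq2$ they cancel from the product in \eqref{eq:SF}, which therefore equals $(1+w_{[r]})^{\pm1}$. For $r=1$ this product is $M_{\la^1}^{-1}u_{\{1\}}^{-1}=O(1)$. This proves \eqref{eq:SF}. Likewise, in the notation of Section~\ref{subsec:criterion},
\[
\ka^{\J}(\la^1,\dots,\la^r)=M_{\la^{[r]}}\,\ka_{[r]}(\uu),
\]
so \eqref{eq:SC} follows from \eqref{eq:small} and Lemma~\ref{lem:criterion}.

Finally, $y_1,\dots,y_{N-1}$ have degree $0$ in $\xx$, while $y_N$ has degree $-1$. So the substitution $y_N=0$ sends $\J_\la/M_\la$ to $J_\la/M_\la$. It preserves \eqref{eq:small}, and both estimates follow for $J$.
\end{proof}

\section{Cumulants and the hook polynomial}
\label{sec:cumulants}

\subsection{Féray's criterion}
\label{subsec:criterion}

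For a family $\uu=(u_I)_{I\subseteq[r]}$ in $R$ and a nonempty $I\subseteq[r]$, put
\[
\ka_I(\uu):=\sum_{\pi\in\PPP(I)}(-1)^{\#\pi-1}(\#\pi-1)!\prod_{B\in\pi}u_B.
\]
By Möbius inversion, these are the unique elements satisfying
\begin{equation}
\label{eq:moments}
u_I=\sum_{\pi\in\PPP(I)}\prod_{B\in\pi}\ka_B(\uu)\qquad\text{for all nonempty }I\subseteq[r].
\end{equation}
The following lemma and the idea of its proof come from \cite{Fer13}; see also \cite[Section 3]{DF17}.

\begin{lemma}
\label{lem:criterion}
Let the $u_I$ be units of $R$ with $u_\emptyset=1$, and define $w_H$ by \eqref{eq:w}. If \eqref{eq:small} holds for all nonempty $H\subseteq[r]$, then $\ka_{[r]}(\uu)\in\eps^{r-1}R$.
\end{lemma}

\begin{proof}
Inclusion--exclusion gives
\[
u_I=\prod_{\emptyset\neq H\subseteq I}(1+w_H)=\sum_E\prod_{H\in E}w_H,
\]
where $E$ runs over the hypergraphs with vertex set $I$, that is, over the sets of nonempty subsets of $I$. Split each $E$ into connected components and compare with \eqref{eq:moments}. This shows that $\ka_I(\uu)$ is the same sum restricted to connected hypergraphs. Adding an edge $H$ reduces the number of components by at most $|H|-1$. Hence a connected hypergraph on $[r]$ has $\sum_{H\in E}(|H|-1)\geq r-1$, and its term lies in $\eps^{r-1}R$.
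\end{proof}

\subsection{The hook polynomial}
\label{subsec:hook}

\begin{lemma}
\label{lem:hook}
We have $G_\la\in1+\eps\,\QQ(t)[[\eps]]$, and the coefficient of $\eps^k$ in $\log G_\la$ is a polynomial in $\la$ of degree at most $k+1$.
\end{lemma}

\begin{proof}
Exactly $\la_i$ boxes of $\la$ have leg length $i-1$, so
\[
G_\la=\prod_{\square\in\la}\frac{1-q^{a(\square)}t^{\ell(\square)+1}}{1-t^{\ell(\square)+1}}.
\]
For fixed $m\geq1$, the quotient $(1-q^at^m)/(1-t^m)$ is a tame function of $a$ with constant term $1$. Its logarithm is therefore $\sum_{k\geq1}g_{m,k}(a)\eps^k$, where $g_{m,k}$ is a polynomial of degree at most $k$.

Let $i\leq j$ and put $\la_{N+1}=0$. The boxes in row $i$ whose column has height $j$ have leg length $j-i$. Their arm lengths are the integers $a$ with $\la_i-\la_j\leq a<\la_i-\la_{j+1}$. So for $k\geq1$ the coefficient of $\eps^k$ in $\log G_\la$ is
\[
\sum_{1\leq i\leq j\leq N}\ \sum_{a=\la_i-\la_j}^{\la_i-\la_{j+1}-1}g_{j-i+1,k}(a).
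\]
The sum of a polynomial of degree at most $k$ over an interval is a polynomial of degree at most $k+1$ in the endpoints.
\end{proof}

\section{Difference operator and logarithm of interpolation Macdonald polynomials}
\label{sec:operator}

\begin{proposition}
\label{prop:WKB}
We have $F_\la\in R$, and $\log F_\la=\sum_{k\geq0}S_k(\la)\eps^k$, where $S_k$ is a polynomial in $\la$ of degree at most $k+1$ with coefficients in $\QQ(t)[[\yy]]$.
\end{proposition}

\begin{proof}
Take the logarithm in $\QQ(q,t)[[\yy]]$ and write
\[
\log F_\la=\frac1\eps\sum_\beta W_\beta(\la)\,\xx^{-\beta},
\]
where $\xx^{-\beta}$ runs over the nonconstant monomials in $\yy$. We claim that every $W_\beta$ is tame.

The substitution $T_i$ is a ring automorphism that multiplies $\xx^\la$ by $q^{-\la_i}$ and $\xx^{-\beta}$ by $q^{\beta_i}$. Dividing the equation $D\J_\la=\ev(\la)\J_\la$ by $\J_\la$ therefore gives
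\begin{equation}
\label{eq:Riccati}
\sum_{i=1}^NA_i\,q^{-\la_i}\exp\Big(\sum_\beta[\beta_i]_q\,W_\beta(\la)\,\xx^{-\beta}\Big)=\sum_{i=1}^NA_i+\ev(\la),
\end{equation}
where $[n]_q:=(q^n-1)/(q-1)\in\Z[q,q^{-1}]$ for $n\in\Z$. The point is that the factor $1/\eps$ has disappeared.

Fix $\beta$ and extract the coefficient of $\xx^{-\beta}$ from \eqref{eq:Riccati}. By \eqref{eq:A}, we get
\begin{equation}
\label{eq:recursion}
\Big(\sum_{i=1}^Nt^{i-1}q^{-\la_i}[\beta_i]_q\Big)\,W_\beta(\la)=\Phi_\beta.
\end{equation}
Here $\Phi_\beta$ is a polynomial in $q^{-\la_1},\dots,q^{-\la_N}$ and in those $W_\gamma(\la)$ for which $\xx^{-\gamma}$ has smaller degree in $\yy$ than $\xx^{-\beta}$. Its coefficients lie in $\QQ[q,q^{-1},t]$ and do not depend on $\la$. By induction on the degree in $\yy$, the right side of \eqref{eq:recursion} is tame. The bracket on the left is tame with constant term $\sum_i\beta_it^{i-1}$, which is nonzero because $\beta\neq0$. So its inverse is tame, and the claim follows.

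The coefficient of $\eps^0$ in the tame function $W_\beta$ does not depend on $\la$. It is zero, because $F_\emptyset=1$. Thus $W_\beta(\la)/\eps$ is a power series in $\eps$ whose coefficient of $\eps^k$ is a polynomial in $\la$ of degree at most $k+1$. Summing over $\beta$ gives the stated expansion of $\log F_\la$. In particular $\log F_\la$ lies in the ideal of $R$ generated by $\yy$, and so $F_\la\in R$.
\end{proof}

\begin{example}
Let $N=2$ and $\beta=(1,-1)$, so that $\xx^{-\beta}=x_2/x_1$. Then \eqref{eq:recursion} reads
\[
\left(q^{-\la_1}-tq^{-\la_2-1}\right)W_\beta(\la)=(1-t)\left(q^{-\la_2}-q^{-\la_1}\right).
\]
With $n=\la_1-\la_2$, this gives
\[
\frac{W_\beta(\la)}{q-1}=\frac{(1-t)(1-q^n)}{(1-q)(1-tq^{n-1})}=n+\frac{1+t}{1-t}\binom n2\eps+O(\eps^2).
\]
The middle expression is the familiar coefficient of $x_1^{\la_1-1}x_2^{\la_2+1}$ in $J_\la/h(\la)$. The first two coefficients of its expansion have degrees $1$ and $2$ in $\la$, in agreement with Proposition~\ref{prop:WKB}.
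\end{example}

\end{document}
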